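\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ca}{\mathrm{Cap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}{\delta_{\{t=0\}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Pointwise estimates and existence by $L^1$ contraction for porous medium
and $p$-Laplace evolution equations with absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain. Bidaut-V\'eron and Nguyen
proved that the Cauchy--Dirichlet problems for
\[
u_t-\Delta(|u|^{m-1}u)+|u|^{q-1}u=\mu
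\qquad\text{and}\qquad
u_t-\Delta_pu+|u|^{q-1}u=\mu
\]
have a solution controlled by a parabolic Riesz potential, when the data are
bounded measures vanishing on the sets of zero capacity. Here $m>\frac{N-2}{N}$
and $q>\max(1,m)$, or $q>p-1>1$. We give one short proof of both theorems. It
uses no nonlinear potential theory: the pointwise estimate follows from the $L^1$
contraction principle and De Giorgi's lemma for the equation without data.
\end{abstract}

\tableofcontents

\medskip
\noindent{\small\textit{keywords: measure data; Riesz potentials; Bessel
capacities; $L^1$ contraction.}}

\section{Introduction and main results}

Throughout, $\Omega\subset\R^N$ $(N\ge2)$ is an arbitrary bounded domain, $T>0$
and $\Omega_T=\Omega\times(0,T)$. Given bounded signed Radon measures $\mu$ on
$\Omega_T$ and $\sigma$ on $\Omega$, we consider the problems
\begin{equation}\label{one}
\left\{\begin{array}{l}
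u_t-\Delta(|u|^{m-1}u)+|u|^{q-1}u=\mu\quad\text{in }\Omega_T,\\
u=0\quad\text{on }\partial\Omega\times(0,T),\\
u(0)=\sigma,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{two}
\left\{\begin{array}{l}
u_t-\Delta_pu+|u|^{q-1}u=\mu\quad\text{in }\Omega_T,\\
u=0\quad\text{on }\partial\Omega\times(0,T),\\
u(0)=\sigma.
\end{array}\right.
\end{equation}
We regard the \emph{data} as a single measure on $\R^{N+1}$,
\[
\nu=\mu+\sigma\otimes\dz,\qquad \|\nu\|=|\mu|(\Omega_T)+|\sigma|(\Omega).
\]

Two capacities occur. For $a>1$, $\alpha>0$, a Borel set $E\subset\R^N$ and a
compact set $K\subset\R^{N+1}$,
\begin{align*}
\Ca_{\mathbf G_\alpha,a}(E)&=\inf\{\|f\|_{L^a(\R^N)}^a:\ f\ge0,\
\mathbf G_\alpha*f\ge1\text{ on }E\},\\
\Ca_{2,1,a}(K)&=\inf\{\|\varphi\|_{W^{2,1}_a(\R^{N+1})}^a:\
\varphi\in\mathcal S(\R^{N+1}),\ \varphi\ge1\text{ near }K\}.
\end{align*}
Here $\mathbf G_\alpha$ is the Bessel kernel, and the $W_a^{2,1}$ norm is the sum
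of the $L^a$ norms of $\varphi,\varphi_t,\nabla\varphi,\nabla^2\varphi$. The
second capacity extends to Borel sets as usual. A measure is \emph{absolutely
continuous} with respect to a capacity if its total variation vanishes on the
Borel sets of zero capacity. We write $a'=a/(a-1)$. The truncated parabolic Riesz
potential of a measure $\omega\ge0$ is
\[
\I_2^R[\omega](x,t)=\int_0^R\frac{\omega(\tilde Q_\rho(x,t))}{\rho^N}\frac{d\rho}{\rho},
\qquad \tilde Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t+\rho^2).
\]
It is the convolution of $\omega$ with an even, nonnegative, integrable kernel.

\medskip
For $m=1$, Brezis and Friedman \cite{BrFr} found that a Dirac mass is an
admissible initial value exactly when $q<1+2/N$. Baras and Pierre \cite{BaPi}
then characterized all admissible data by the capacities $\Ca_{2,1,q'}$ and
$\Ca_{\mathbf G_{2/q},q'}$. Bidaut-V\'eron and Nguyen \cite{BN} extended the
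existence part to nonlinear diffusions. Our purpose is to give a simpler proof of
their two main results, Theorems 1.3 and 1.5 in the arXiv version of \cite{BN}.

\medskip
Section \ref{PM} is devoted to problem \eqref{one}. For $m>\frac{N-2}{N}$ we put
\[
\kappa=\min\Big\{1,\frac{2-N(1-m)}{2}\Big\}\in(0,1],
\]
and $T_k(r)=\max\{-k,\min\{r,k\}\}$ denotes the truncation at height $k>0$.

\begin{theorem}\label{thmPM}
Let $m>\frac{N-2}{N}$, $q>\max(1,m)$ and $s=q/\kappa$. Assume that $\mu$ and
$\sigma$ are absolutely continuous with respect to $\Ca_{2,1,s'}$ and
$\Ca_{\mathbf G_{2/s},s'}$ respectively. Then \eqref{one} has a very weak
solution $u$ such that
\begin{equation}\label{estPM}
|u|\le\big(1+C\,\I_2^{2d}[|\nu|]\big)^{1/\kappa}\quad\text{a.e. in }\Omega_T,
\end{equation}
where $d=\mathrm{diam}(\Omega)+T^{1/2}$ and $C=C(N,m)$. Moreover
$T_k(|u|^{m-1}u)\in L^2(0,T;H_0^1(\Omega))$ for all $k>0$.
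\end{theorem}

If $m>1$, then $\kappa=1$ and $s=q$. If $m\le1$, then
\[
\frac1\kappa=\frac{2}{2-N(1-m)},\qquad s'=\frac{2q}{2(q-1)+N(1-m)},\qquad
\frac2s=\frac{2-N(1-m)}{q}.
\]
So the hypotheses are exactly those of parts i and ii of \cite[Theorem 1.3]{BN}.
The estimates stated there contain additional powers of $\|\nu\|$ on the right,
and follow from \eqref{estPM}.

\medskip
Section \ref{PL} deals with problem \eqref{two}, which Petitta, Ponce and
Porretta \cite{PPP} had solved for diffuse measures $\mu$ and
$\sigma\in L^1(\Omega)$.

\begin{theorem}\label{thmPL}
Let $q>p-1>1$. Assume that $\mu$ and $\sigma$ are absolutely continuous with
respect to $\Ca_{2,1,q'}$ and $\Ca_{\mathbf G_{2/q},q'}$ respectively. Then
\eqref{two} has a distribution solution $u$ such that
\begin{equation}\label{estPL}
|u|\le1+C\Big(D+\frac{\|\nu\|}{D^N}+\I_2^{2D}[|\nu|]\Big)\quad\text{a.e. in }\Omega_T,
\end{equation}
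where $D=\mathrm{diam}(\Omega)+T^{1/p}$ and $C=C(N,p)$. When
$\sigma\in L^1(\Omega)$, this solution is also renormalized.
\end{theorem}

In \cite[Theorem 1.5]{BN} the term $\|\nu\|/D^N$ carries the exponent
\[
m_3=\frac{(N+p)(\lambda+1)(p-1)}{((p-1)N+p)(1+\lambda(p-1))},\qquad
\lambda=\min\Big\{\frac1{p-1},\frac1N\Big\}.
\]
The numerator exceeds the denominator by $(p-2)(p-\lambda N(p-1))>0$. Hence
$r\le1+r^{m_3}$ for $r\ge0$, and \eqref{estPL} implies the estimate of \cite{BN}.

\medskip
The proofs in \cite{BN} rest on three separate potential estimates, due to
Liskevich and Skrypnik \cite{LS} for $m>1$, to B\"ogelein, Duzaar and Gianazza
\cite{BDG2} for $m<1$, and to Liskevich, Skrypnik and Sobol \cite{LSS} for $p>2$;
see also \cite{BDG1,St}. These come from parabolic versions of the
Kilpel\"ainen--Mal\'y iteration \cite{KM}, in which levels and cylinders are
constructed together and the measure enters every energy estimate. Existence is
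then obtained in \cite{BN} through several nested approximations.

We use none of these estimates. Fix a point, and let $u_j$ be the solution
obtained by \emph{deleting the data} in the cylinder of radius $r_j=2^{-j}R$ around
it. By $L^1$ contraction, $u_j-u_{j-1}$ is bounded in $L^\infty_tL^1_x$ by the mass
of the data at scale $r_j$. Since $u_j$ has no data near the point, its supremum
there exceeds that of $u_{j-1}$ by at most $Cr_j^{-N}$ times this mass (for $m<1$
one compares $\kappa$-th powers, and for $p>2$ one adds $Cr_j$). The sum of these
increments is the Riesz potential. The same contraction inequality makes the
absorption terms equi-integrable, so one approximating sequence is enough.

Comparison with homogeneous solutions at each scale is a known route to potential
estimates: see Trudinger and Wang \cite{TW} for elliptic equations, and Duzaar and
Mingione \cite{DM} and Nguyen \cite{Ng} for nondegenerate parabolic ones. What
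makes it work here is that the comparison is made in $L^\infty_tL^1_x$. A bound in
this norm is equally good on time intervals of any length, so intrinsic scaling
is confined to a local lemma without data. The method needs the contraction
property, and does not replace the local estimates quoted above for equations of
more general structure.

Only textbook results are used without proof, with one exception. For the last
sentence of Theorem \ref{thmPL} we rely, as does \cite{BN}, on the stability
theorem of \cite{BNs} for the equation without absorption.

\section{Porous medium equation}\label{PM}

We write $g(r)=|r|^{q-1}r$ and $Q_\rho(x,t)=B_\rho(x)\times(t-\rho^2,t)$. Suprema
of solutions are essential suprema.

\begin{definition}
A function $u\in L^q(\Omega_T)$ is a very weak solution of \eqref{one} if
\[
\int_{\Omega_T}\big(-u\varphi_t-|u|^{m-1}u\,\Delta\varphi+g(u)\varphi\big)\,dxdt
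=\int\varphi\,d\nu\qquad\forall\varphi\in C_c^{2,1}(\Omega\times[0,T)).
\]
\end{definition}

We begin with a priori estimates for the problem
\begin{equation}\label{reg}
u_t-\Delta_p\Phi(u)+g(u)=\mu\ \text{ in }O\times(0,T),\qquad
u=0\ \text{ on }\partial O\times(0,T),\qquad u(0)=\sigma,
\end{equation}
with \emph{smooth data}, that is, $\mu\in C_c^\infty(O\times(0,T))$ and
$\sigma\in C_c^\infty(O)$. We allow two cases; the second is needed only in
Section \ref{PL}.
\begin{description}
\item[(PM)] $p=2$, $m>\frac{N-2}N$, $O\subset\Omega$ is a smooth domain, and
$\Phi\in C^\infty(\R)$ is odd, with $\Phi'>0$ and $\Phi(r)=r^m$ for $r\ge1$.
\item[(PL)] $p>2$, $m=\kappa=1$, $O=\Omega$ and $\Phi(r)=r$.
\end{description}
In both cases \eqref{reg} has a bounded solution $u\in L^p(0,T;W_0^{1,p}(O))$ with
$u_t\in L^2(O\times(0,T))$. In case (PM) it is classical
\cite[Ch.~V, Theorem 6.1]{LSU}. In case (PL) it is the $L^2$ gradient flow, with
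forcing $\mu$, of the convex functional
$\int(\frac1p|\nabla u|^p+\frac1{q+1}|u|^{q+1})$ \cite[Th\'eor\`eme 3.6]{Br};
testing with $(\pm u-\|\sigma\|_\infty-t\|\mu\|_\infty)_+$ shows that it is
bounded. We extend $u$ by zero to $\R^N\times(-\infty,T)$. Up to the end of the
proof of Proposition \ref{pot}, constants depend only on $N,m,p$.

\begin{lemma}\label{L1}
If $u,v$ solve \eqref{reg} with smooth data $\nu,\omega$, then for $0<t<T$ and
$k>0$,
\begin{gather}
\|u(t)-v(t)\|_{L^1}+\int_0^t\|g(u)-g(v)\|_{L^1}\,d\tau\le\|\nu-\omega\|,\label{contr}\\
\int_{\Omega_T}|\nabla T_k(\Phi(u))|^p\,dxdt\le k\|\nu\|.\label{trunc}
\end{gather}
\end{lemma}

\begin{proof}
Test the difference of the equations with $\eps^{-1}T_\eps(\Phi(u)-\Phi(v))$. The
diffusion term is nonnegative, and the test function tends boundedly to
$\mathrm{sign}(u-v)$ as $\eps\to0$. This gives \eqref{contr}. Testing \eqref{reg}
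with $T_k(\Phi(u))$ gives \eqref{trunc}.
\end{proof}

Next comes De Giorgi's lemma, in the intrinsic form of DiBenedetto \cite{DiB}. We
recall the proof, since the cylinder may cross the parabolic boundary.

\begin{lemma}\label{DG}
There is $\eps_0>0$ with the following property. Let $u$ solve \eqref{reg} with
smooth data $\nu$. Let $1\le k<L\le2k$, $\rho>0$, $y\in\R^N$, $\tau\le T$, and set
\[
h=L-k,\qquad\theta=\rho^ph^{2-p}L^{1-m},\qquad P=B_\rho(y)\times(\tau-\theta,\tau).
\]
If $|\nu|(P)=0$, $u\le L$ in $P$ and $|\{u>k\}\cap P|\le\eps_0|P|$, then
$u\le L-h/2$ a.e. in $B_{\rho/2}(y)\times(\tau-\theta/2,\tau)$.
\end{lemma}

\begin{proof}
The function $w(x,t)=(u(y+\rho x,\tau+\theta t)-k)/h$ is at most $1$ in
$B_1\times(-1,0)$. In the part of this cylinder that corresponds to
$O\times(0,T)$,
\[
w_t-\dv(b|\nabla w|^{p-2}\nabla w)=-\theta g(u)/h.
\]
On $\{w>0\}$ the right side is negative, and $b=m(u/L)^{m-1}$ lies between two
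positive constants, because $\frac12\le u/L\le1$.

For $i\ge0$ let $k_i=\frac12-2^{-i-1}$, $P_i=B_{1-k_i}\times(k_i-1,0)$ and
$Y_i=|\{w>k_i\}\cap P_i|$. Let $0\le\zeta_i\le1$ equal $1$ on $P_{i+1}$ and vanish
on the parabolic boundary of $P_i$, with
$|\nabla\zeta_i|+|\partial_t\zeta_i|\le C2^i$. Test the equation in $P_i$ with
$(w-k_i)_+\zeta_i^p$. No boundary terms arise, since $u=0<k$ where $P$ meets
$\partial O\times(0,T)$ or $\{t=0\}$. The function $v_i=(w-k_i)_+\zeta_i$
satisfies $v_i^p\le(w-k_i)_+^2\zeta_i^p$, so Young's inequality gives
\[
\sup_t\int v_i^p\,dx+\int_{P_i}|\nabla v_i|^p\,dxdt\le C2^{pi}Y_i.
\]
Apply the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_{\R^N}|v|^{p(1+a/N)}dx\le
C\Big(\int_{\R^N}|v|^adx\Big)^{p/N}\int_{\R^N}|\nabla v|^pdx\qquad(1\le a\le p)
\end{equation}
to $v_i(t)$ with $a=p$, and integrate in time. As $v_i\ge2^{-i-2}$ on
$\{w>k_{i+1}\}\cap P_{i+1}$, we get $Y_{i+1}\le C^{i+1}Y_i^{1+p/N}$. Since
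$Y_0\le\eps_0|B_1|$, this forces $Y_i\to0$ if $\eps_0$ is small. Thus
$w\le\frac12$ in $B_{1/2}\times(-\frac12,0)$.
\end{proof}

We deduce a local $L^1$--$L^\infty$ estimate above a level $\ell$. Bounds of this
type at level zero are classical \cite{HP,DiB}. The point is that $\ell^\kappa$
appears with coefficient one.

\begin{lemma}\label{loc}
Let $u$ solve \eqref{reg} with smooth data $\nu$. Let $Q_r=Q_r(x_0,t_0)$, with
$t_0\le T$ and $|\nu|(Q_r)=0$. If $\ell\ge1$ and
$\int_{B_r(x_0)}(u(t)-\ell)_+dx\le A$ for a.e. $t\in(t_0-r^2,t_0)$, then
\[
\sup_{Q_{r/2}}u_+^\kappa\le\ell^\kappa+C\big(Ar^{-N}+(p-2)r\big).
\]
\end{lemma}

\begin{proof}
The function $F(a)=\sup_{Q_a}\max(u,\ell)^\kappa-\ell^\kappa$ is bounded and
nondecreasing. We claim that
\begin{equation}\label{claim}
F(a)\le\Big(1-\frac\kappa4\Big)F(a+\delta)+C\big(A\delta^{-N}+(p-2)r\big)
\qquad\text{for }0<a<a+\delta\le r.
\end{equation}
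We may assume that $L=\sup_{Q_{a+\delta}}u>\ell$. Put $k=(L+\ell)/2$,
$h=(L-\ell)/2$ and $\rho=\delta L^{(\kappa-1)/N}\le\delta$. Since $\kappa\le1$,
\begin{equation}\label{Fh}
F(a+\delta)=L^\kappa-\ell^\kappa\le2hL^{\kappa-1}=2h(\rho/\delta)^N.
\end{equation}
This proves \eqref{claim} if $\eps_0h|B_\rho|<A$, and also if $p>2$ and
$h<\delta$. Suppose that neither occurs. The length $\theta$ in Lemma \ref{DG} is
\[
\delta^2L^{1-m}\ \ (p=2,\ m\ge1),\qquad \delta^2\ \ (p=2,\ m<1),\qquad
\delta^2(\delta/h)^{p-2}\ \ (p>2),
\]
so $\theta\le\delta^2$. Hence for every $(y,\tau)\in Q_a$ the cylinder $P$ lies in
$Q_{a+\delta}$. Chebyshev's inequality on each time slice gives
$|\{u>k\}\cap P|\le\theta A/h\le\eps_0|P|$. By Lemma \ref{DG}, $u\le L-h/2$ a.e.
in $Q_a$. Concavity and \eqref{Fh} now yield
\[
F(a)\le(L-h/2)^\kappa-\ell^\kappa\le F(a+\delta)-\frac\kappa2hL^{\kappa-1}
\le\Big(1-\frac\kappa4\Big)F(a+\delta),
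\]
and \eqref{claim} is proved.

Iterate \eqref{claim} in the usual way along $a_i=r-\gamma^ir/2$, where
$\gamma^N=1-\kappa/8$. Since $\sum_i(1-\kappa/4)^i\gamma^{-iN}<\infty$, we obtain
$F(r/2)\le C(Ar^{-N}+(p-2)r)$.
\end{proof}

Now we prove the pointwise estimate.

\begin{proposition}\label{pot}
If $u$ solves \eqref{reg} with smooth data $\nu$, then for every $R>0$,
\[
|u|^\kappa\le1+C\big(R^{-N}\|\nu\|+(p-2)R+\I_2^{2R}[|\nu|]\big)
\quad\text{a.e. in }\Omega_T.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to bound $u$ from above. Fix $z\in\Omega_T$ such that the
mean of $u$ over $Q_\rho(z)$ tends to $u(z)$ as $\rho\to0$; almost every point has
this property. All cylinders below are taken at $z$.

For $j\ge0$ let $r_j=2^{-j}R$ and $M_j=|\nu|(\tilde Q_{3r_j/2})$. Choose
$\zeta_j\in C_c^\infty(\tilde Q_{3r_j/2})$ with $0\le\zeta_j\le1$ and $\zeta_j=1$
on $\tilde Q_{r_j}$, and let $u_j$ solve \eqref{reg} with data $(1-\zeta_j)\nu$.
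Put $u_{-1}=0$ and $M_{-1}=\|\nu\|$. By \eqref{contr}, for $j\ge0$ and $t<T$,
\begin{equation}\label{diff}
\|u_j(t)-u_{j-1}(t)\|_{L^1}\le M_{j-1},\qquad\|u(t)-u_j(t)\|_{L^1}\le M_j.
\end{equation}
Let $\ell_j=\sup_{Q_{r_{j+1}}}\max(u_j,1)$, so that $\ell_{-1}=1$. In $Q_{r_j}$
the data of $u_j$ vanish, and $(u_j-\ell_{j-1})_+\le|u_j-u_{j-1}|$. Lemma
\ref{loc} therefore gives
\[
\ell_j^\kappa\le\ell_{j-1}^\kappa+C\big(r_j^{-N}M_{j-1}+(p-2)r_j\big)\qquad(j\ge0).
\]
We add these inequalities and use
$r_j^{-N}M_j\le C\int_{3r_j/2}^{2r_j}|\nu|(\tilde Q_\rho)\rho^{-N-1}d\rho$. For
all $j$ we find
\[
\ell_j^\kappa\le1+C\big(R^{-N}\|\nu\|+(p-2)R+\I_2^{2R}[|\nu|](z)\big).
\]
By \eqref{diff}, the mean of $u$ over $Q_{r_{j+1}}$ is at most
$\ell_j+Cr_j^{-N}M_j$. As $\nu$ has a bounded density near $z$, we have
$M_j=O(r_j^{N+2})$. Hence $u(z)\le\sup_j\ell_j$.
\end{proof}

The capacities enter only through the following linear fact. It is known, and goes
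back to Feyel and de La Pradelle \cite{FP} and Baras and Pierre \cite{BaPi}; see
also \cite{Ng}. We include a proof, whose second half is the minimax argument
familiar from the Nikishin--Maurey factorization theorems.

\begin{lemma}\label{cap}
Let $s>1$ and $R,\eps>0$. Let $\mu$ and $\sigma$ be absolutely continuous with
respect to $\Ca_{2,1,s'}$ and $\Ca_{\mathbf G_{2/s},s'}$. Then there is a Borel
function $0\le\vartheta\le1$ such that $\omega=\vartheta\nu$ satisfies
$\|\nu-\omega\|\le\eps$ and $\I_2^R[|\omega|]\in L^s(\R^{N+1})$.
\end{lemma}

\begin{proof}
Write $I=\I_2^R$. We first show that
\begin{equation}\label{fin}
I[f]<\infty\quad|\nu|\text{-a.e.},\qquad\text{whenever }0\le f\in L^{s'}(\R^{N+1}).
\end{equation}
Let $\bar f(y)=\|f(y,\cdot)\|_{L^{s'}(\R)}$, so that $\bar f\in L^{s'}(\R^N)$. By
H\"older's inequality in time, and since $2/s<N$,
\[
I[f](x,0)\le C\int_{B_R(x)}|x-y|^{2/s-N}\bar f(y)\,dy\le C\,\mathbf G_{2/s}*\bar f(x).
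\]
The right side is finite outside a set of zero capacity
$\Ca_{\mathbf G_{2/s},s'}$, hence $|\sigma|$-a.e.

Next let $f^*(z)$ be the supremum of the means of $f$ over all cylinders
$\tilde Q_\rho$ containing $z$. It is lower semicontinuous, and lies in $L^{s'}$ by
the maximal theorem. Its definition implies
\[
\int_{\tilde Q_\rho(x,t)}f\le\frac83\int_{\rho^2/4}^{\rho^2}\int_{|y|<\rho}
f^*(x-y,t-\tau)\,dyd\tau.
\]
Integrating in $\rho$, we get
\[
I[f](x,t)\le C\int_0^{R^2}\!\!\int_{|y|<2\sqrt\tau}\tau^{-N/2}f^*(x-y,t-\tau)\,dyd\tau
\le C\,H*f^*(x,t),
\]
where $H=(4\pi t)^{-N/2}e^{-t-|x|^2/4t}\mathbf 1_{\{t>0\}}$ is the fundamental
solution of $\partial_t-\Delta+1$. Take $0\le f_i\in C_c^\infty$ increasing to
$f^*$. The Schwartz functions $H*f_i$ are bounded in $W^{2,1}_{s'}$, by the
estimate $\|H*f_i\|_{W^{2,1}_{s'}}\le C\|f_i\|_{L^{s'}}$ for the heat equation
\cite[Ch.~4]{Kr}. By Dini's theorem they tend to infinity uniformly on any compact
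set $K\subset\{I[f]=\infty\}$. So $\Ca_{2,1,s'}(K)=0$ and $|\mu|(K)=0$. This
proves \eqref{fin}.

Consider now the convex sets
\[
X=\Big\{\vartheta\in L^\infty(|\nu|):0\le\vartheta\le1,\ \int(1-\vartheta)\,d|\nu|\le\eps\Big\},
\quad Y=\{f\in C_c(\R^{N+1}):f\ge0,\ \|f\|_{L^{s'}}\le1\}.
\]
The set $X$ is weak-$*$ compact, and the bilinear form
$\Lambda(\vartheta,f)=\int\vartheta I[f]\,d|\nu|$ is weak-$*$ continuous in
$\vartheta$. Under these conditions the minimax theorem \cite{Fan} states that
$\inf_X\sup_Y\Lambda=\sup_Y\inf_X\Lambda$. By Fubini's theorem,
$\sup_Y\Lambda(\vartheta,\cdot)=\|I[\vartheta|\nu|]\|_{L^s}$. If the lemma were
false, there would thus be $f_j\in Y$ with $\Lambda(\cdot,f_j)\ge2^j$ on $X$. Then
$f=\sum_j2^{-j}f_j\in L^{s'}$ would satisfy $\int\vartheta I[f]\,d|\nu|=\infty$
for all $\vartheta\in X$. But by \eqref{fin},
$\vartheta=\mathbf 1_{\{I[f]\le k\}}$ belongs to $X$ for large $k$, a
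contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPM}]
Let $R=d$ and $I=\I_2^{2R}$.

\smallskip
\textbf{Step 1. Approximation.} Take nondecreasing sequences of cut-off functions
$\chi_n\in C_c^\infty(\Omega_T)$ and $\bar\chi_n\in C_c^\infty(\Omega)$, with
values in $[0,1]$, eventually equal to $1$ on each compact subset. Take mollifiers
$\eta_n$ on $\R^{N+1}$ and $\bar\eta_n$ on $\R^N$ whose radii tend to zero and are
less than the distances of $\mathrm{supp}\,\chi_n$ and $\mathrm{supp}\,\bar\chi_n$
to the respective boundaries. For arbitrary data $\nu=\mu+\sigma\otimes\dz$ set
\[
J_n\nu=\mu_n+\sigma_n\otimes\dz,\qquad
\mu_n=\eta_n*(\chi_n\mu),\quad\sigma_n=\bar\eta_n*(\bar\chi_n\sigma).
\]
The map $J_n$ is linear, $\|J_n\nu\|\le\|\nu\|$, and $\mu_n\to\mu$,
$\sigma_n\to\sigma$ narrowly, that is, against bounded continuous functions. Since
$I$ is a convolution,
\begin{equation}\label{V}
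I[|J_n\nu|]\le V_n[\nu]:=\eta_n*I[|\mu|]+\bar\eta_n*_xI[|\sigma|\otimes\dz].
\end{equation}
If $I[|\nu|]\in L^a(\R^{N+1})$ with $1\le a<\infty$, then $V_n[\nu]\to I[|\nu|]$
in $L^a$. This always applies with $a=1$.

Choose smooth domains $O_n$ exhausting $\Omega$, so large that $J_n$ takes all data
to smooth data in $O_n$. Fix $\Phi$ as in (PM) and let $\Phi_n(r)=n^{-m}\Phi(nr)$.
Then $\Phi_n(r)=|r|^{m-1}r$ for $|r|\ge1/n$, so $\Phi_n$ and $\Phi_n^{-1}$
converge uniformly on $\R$. Let $u_n$ solve \eqref{reg} with $O_n$, $\Phi_n$ and
data $J_n\nu$. By \eqref{contr} with $v=0$, we have
$\int_{\Omega_T}|u_n|^q\le\|\nu\|$.

\smallskip
\textbf{Step 2. The sequence $g(u_n)$ is equi-integrable.} Given $\eps>0$, Lemma
\ref{cap} provides data $\omega$ with $\|\nu-\omega\|\le\eps$ and
$I[|\omega|]\in L^s$. Let $v_n$ solve the same problem as $u_n$, with data
$J_n\omega$. Since $q=\kappa s$, Proposition \ref{pot} and \eqref{V} give
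$|g(v_n)|\le C(1+V_n[\omega])^s$, with $C$ independent of $n$. The right side
converges in $L^1(\Omega_T)$, so $g(v_n)$ is equi-integrable. By \eqref{contr},
$\|g(u_n)-g(v_n)\|_{L^1(\Omega_T)}\le\eps$ for all $n$. As $\eps$ is arbitrary,
the assertion follows.

\smallskip
\textbf{Step 3. A subsequence of $u_n$ converges a.e.} This is a standard argument
(compare \cite{Si}). Let $k\ge1$ and $\eps>0$. The functions $\Phi_n^{-1}$ are
equicontinuous on $[-k^m,k^m]$, so
\[
|a-b|\le\eps+C_{k,\eps}|\Phi_n(a)-\Phi_n(b)|\qquad\text{for }|a|,|b|\le k.
\]
By \eqref{trunc}, $\Phi_n(T_k(u_n))=T_{k^m}(\Phi_n(u_n))$ is bounded in
$L^p(0,T;W_0^{1,p}(\Omega))$. Also
$\|u_n-T_k(u_n)\|_{L^1(\Omega_T)}\le k^{1-q}\|\nu\|$. Therefore
\[
\|u_n(\cdot+y,\cdot)-u_n\|_{L^1(\R^N\times(0,T))}
\le2k^{1-q}\|\nu\|+2\eps|\Omega_T|+C'_{k,\eps}|y|.
\]
Hence, for mollifiers $\eta$ in $x$, we have $\|\eta*u_n-u_n\|_{L^1}\to0$
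uniformly in $n$ as the radius of $\eta$ tends to zero. Fix a ball
$B\Subset\Omega$ and such an $\eta$ of small radius. For large $n$,
\begin{equation}\label{dt}
\partial_t(\eta*u_n)=\eta*\Delta_p\Phi_n(u_n)+\eta*(\mu_n-g(u_n))
\quad\text{in }B\times(0,T).
\end{equation}
The right side is bounded in $L^1$, because its first term is
$(\Delta\eta)*\Phi_n(u_n)$ and $q>m$. Thus $\eta*u_n$ is bounded in
$W^{1,1}(B\times(0,T))$, and relatively compact in $L^1(B\times(0,T))$. It follows
that $u_n$ is relatively compact there too. A diagonal subsequence converges a.e.
in $\Omega_T$ to some $u$.

\smallskip
\textbf{Step 4. Passage to the limit.} By Step 2 and Vitali's theorem, $u_n$,
$\Phi_n(u_n)$ and $g(u_n)$ converge in $L^1(\Omega_T)$ to $u$, $|u|^{m-1}u$ and
$g(u)$. So $u$ is a very weak solution of \eqref{one}, and \eqref{trunc} gives
$T_k(|u|^{m-1}u)\in L^2(0,T;H_0^1(\Omega))$. Along a further subsequence
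$V_n[\nu]\to I[|\nu|]$ a.e., so $u$ satisfies the inequality of Proposition
\ref{pot}, with $p=2$ and $R=d$. Finally,
$\tilde Q_\rho(z)\supset\Omega\times[0,T)$ for $z\in\Omega_T$ and $\rho\ge d$.
Hence $d^{-N}\|\nu\|\le C(N)\,\I_2^{2d}[|\nu|]$ in $\Omega_T$, and \eqref{estPM}
follows.
\end{proof}

\section{$p$-Laplacian evolution equation}\label{PL}

In this section $p>2$, $p_*=p-\frac N{N+1}$ and
$\mathcal X=L^p(0,T;W_0^{1,p}(\Omega))$.

\subsection{Distribution solutions}

\begin{definition}
A function $u\in L^q(\Omega_T)$ is a distribution solution of \eqref{two} if
$u\in L^a(0,T;W_0^{1,a}(\Omega))$ for $1\le a<p_*$, and
\[
\int_{\Omega_T}\big(-u\varphi_t+|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi
+g(u)\varphi\big)\,dxdt=\int\varphi\,d\nu
\qquad\forall\varphi\in C_c^1(\Omega\times[0,T)).
\]
\end{definition}

\subsection{Renormalized solutions}

This subsection serves only for the last sentence of Theorem \ref{thmPL}. By
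\cite{DPP}, a bounded measure on $\Omega_T$ splits as $\mu=\mu_0+\mu_s$, where
$\mu_s$ is concentrated on a set of zero parabolic $p$-capacity and $\mu_0$
vanishes on all such sets. Moreover $\mu_0=f-\dv G+h_t$ in $\mathcal D'(\Omega_T)$
for some
\[
(f,G,h)\in\mathcal E:=L^1(\Omega_T)\times L^{p'}(\Omega_T)^N\times\mathcal X,
\]
called a \emph{decomposition} of $\mu_0$. The following notion is due to Petitta
\cite{Pe}.

\begin{definition}
Let $\sigma\in L^1(\Omega)$. A function $u$ is a renormalized solution of
$u_t-\Delta_pu=\mu$, $u(0)=\sigma$, relative to a decomposition $(f,G,h)$ of
$\mu_0$, if $v=u-h$ lies in $L^\infty(0,T;L^1(\Omega))$ and in
$L^a(0,T;W_0^{1,a}(\Omega))$ for $1\le a<p_*$, if $T_k(v)\in\mathcal X$ for all
$k>0$, and if:

(i) for $S\in W^{2,\infty}(\R)$ with $S(0)=0$ and $S'$ compactly supported, and
for $\varphi\in\mathcal X\cap L^\infty(\Omega_T)$ with
$\varphi_t\in\mathcal X'+L^1(\Omega_T)$ and $\varphi(T)=0$,
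\[
-\int_\Omega S(\sigma)\varphi(0)-\int_{\Omega_T}\varphi_tS(v)
+\int_{\Omega_T}(|\nabla u|^{p-2}\nabla u-G)\cdot\nabla(S'(v)\varphi)
=\int_{\Omega_T}fS'(v)\varphi;
\]

(ii) for $\psi\in C(\overline{\Omega_T})$,
\[
\lim_{k\to\infty}\frac1k\int_{\{k\le\pm v<2k\}}\psi\,|\nabla u|^{p-2}\nabla u\cdot\nabla v
=\int_{\Omega_T}\psi\,d\mu_s^\pm.
\]
A renormalized solution of \eqref{two} is a function $u\in L^q(\Omega_T)$ which
has these properties with $\mu-g(u)$ in place of $\mu$.
\end{definition}

We need a special case of the stability theorem \cite[Theorem 1.1]{BNs}.

\begin{theorem}\label{stab}
Let $\mu=\mu_0+\mu_s$ be a bounded measure on $\Omega_T$. Suppose that
$(f_n,G_n,h_n)$ converges in $\mathcal E$ to a decomposition of $\mu_0$, that
$0\le\alpha_n^\pm\in L^1(\Omega_T)$ converge narrowly to $\mu_s^\pm$, and that
$\sigma_n\to\sigma$ in $L^1(\Omega)$. Let $u_n$ be renormalized solutions of
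\[
\partial_tu_n-\Delta_pu_n=f_n-\dv G_n+\partial_th_n+\alpha_n^+-\alpha_n^-,
\qquad u_n(0)=\sigma_n,
\]
relative to $(f_n+\alpha_n^+-\alpha_n^-,G_n,h_n)$, where the right sides are
measures of uniformly bounded total variation. Then a subsequence of $u_n$
converges a.e. to a renormalized solution of $u_t-\Delta_pu=\mu$, $u(0)=\sigma$.
\end{theorem}

\subsection{Proof of Theorem \ref{thmPL}}

Let $u_n$ solve \eqref{reg} in case (PL), with data $J_n\nu$. Step 2 of the proof
of Theorem \ref{thmPM}, with $R=D$ and $s=q$, shows that $g(u_n)$ is
equi-integrable. Below, constants are independent of $n$.

\smallskip
\textbf{Step 1. Existence and the estimate.} We treat the gradients by the method
of Boccardo and Gallou\"et \cite{BG}. Apply \eqref{GN} with $a=1$ to $T_k(u_n)$.
With Lemma \ref{L1} this gives $|\{|u_n|>k\}|\le Ck^{1-p(N+1)/N}$. For $\beta>0$
and $k=\beta^{N/(N+1)}$, it follows from \eqref{trunc} that
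\[
|\{|\nabla u_n|>\beta\}|\le|\{|u_n|>k\}|+k\|\nu\|\beta^{-p}\le C\beta^{-p_*}.
\]
So $\nabla u_n$ is bounded in $L^a(\Omega_T)$ for $a<p_*$. As $p_*>p-1$, the right
side of \eqref{dt} is again bounded in $L^1$. By Step 3 of the proof of Theorem
\ref{thmPM}, a subsequence of $u_n$ converges a.e. to some $u$. Then
$g(u_n)\to g(u)$ in $L^1(\Omega_T)$.

Test the difference of the equations for $u_n$ and $u_l$ with $T_\eps(u_n-u_l)$.
Since $p>2$, we obtain
$\int_{\{|u_n-u_l|<\eps\}}|\nabla(u_n-u_l)|^p\le C\eps$, whence
\[
|\{|\nabla(u_n-u_l)|>\beta\}|\le|\{|u_n-u_l|\ge\eps\}|+C\eps\beta^{-p}.
\]
Thus $\nabla u_n$ is a Cauchy sequence in measure, and $u_n\to u$ in
$L^a(0,T;W_0^{1,a}(\Omega))$ for $1\le a<p_*$. In particular
$|\nabla u_n|^{p-2}\nabla u_n\to|\nabla u|^{p-2}\nabla u$ in $L^1$, so $u$ is a
distribution solution of \eqref{two}. Proposition \ref{pot} with $R=D$ and
\eqref{V} give \eqref{estPL} in the limit.

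\smallskip
\textbf{Step 2. The case $\sigma\in L^1(\Omega)$.} We check that Theorem
\ref{stab} applies if the radii of the mollifiers $\eta_n$ are chosen small
enough. Let $(f,G,h)$ be a decomposition of $\mu_0$, and let
$\xi_j=\chi_j-\chi_{j-1}\ge0$ for $j\ge1$, with $\chi_0=0$. The measure
$\xi_j\mu_0$ has the compactly supported decomposition
\[
E_j=(\xi_jf+G\cdot\nabla\xi_j-h\,\partial_t\xi_j,\ \xi_jG,\ \xi_jh).
\]
For a mollifier $\eta$ on $\R^{N+1}$ of small radius, depending on $j$,
\[
E_j'=E_j-\eta*E_j+(\eta*(\xi_j\mu_0),0,0)
\]
is another one, and $\|E_j'\|_{\mathcal E}\le2^{-j}+\int\xi_j\,d|\mu_0|$. These
bounds are summable. So $Z_n=\sum_{j\le n}E_j'$ is a compactly supported
decomposition of $\chi_n\mu_0$, and converges in $\mathcal E$ to a decomposition
of $\mu_0$.

Choose $\eta_n$ so that $(f_n,G_n,h_n)=\eta_n*Z_n$ has compact support in
$\Omega_T$ and lies within $1/n$ of $Z_n$ in $\mathcal E$. With
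$\alpha_n^\pm=\eta_n*(\chi_n\mu_s^\pm)$ we have
\[
\partial_tu_n-\Delta_pu_n=\mu_n-g(u_n)
=(f_n-g(u_n))-\dv G_n+\partial_th_n+\alpha_n^+-\alpha_n^-,
\]
and the right side has $L^1$ norm at most $2\|\nu\|$. The function
$u_n-h_n\in\mathcal X$ is bounded, has its time derivative in $L^2$, and equals
$\sigma_n$ at $t=0$. So $u_n$ is a renormalized solution relative to
$(f_n-g(u_n)+\alpha_n^+-\alpha_n^-,G_n,h_n)$: condition (i) is the chain rule, and
both sides of (ii) vanish. Finally $g(u_n)\to g(u)$ in $L^1(\Omega_T)$,
$\sigma_n\to\sigma$ in $L^1(\Omega)$, and $\alpha_n^\pm\to\mu_s^\pm$ narrowly.
Theorem \ref{stab}, applied to the measure $\mu-g(u)$, shows that $u$ is a
renormalized solution of \eqref{two}. \qed

\end{document}
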